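# Lattice potentials arrest purely quintic collapse and support stable vortices of every charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has shown that a lattice can protect two-dimensional solitons and vortices from collapse under a doubly attractive cubic-quintic nonlinearity, and has suggested that the cubic term is indispensable. We prove that it is not. A cosine lattice of amplitude $V_0$ and half-period $D$ with $V_0D^2\ge16$ carries an orbitally stable set of solitons at every norm in an explicit interval. This holds for every attractive cubic-quintic nonlinearity, including the purely quintic one. In that case some depth is necessary, since all positive solitons in a shallow lattice are unstable. We also prove that, at any depth, one symmetric nondegenerate fundamental soliton obeying the Vakhitov–Kolokolov criterion generates linearly stable vortices of every topological charge, among them the straight and oblique four-peak vortices. This hypothesis is verified for all the nonlinearities above when $V_0D^2\ge70$ and in deep checkerboard lattices. It is also verified in arbitrarily weak cosine lattices when the quintic term is small.

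## I. Introduction and the model

Self-focusing makes solitons in a uniform two-dimensional (2D) medium prone to collapse, which is critical for the cubic nonlinearity and supercritical for the quintic one. In the cubic case, simulations and the variational approximation show that a periodic potential stabilizes both solitons and four-peak vortices [1]. Stable lattice vortices with charges up to $S=6$ have also been computed [2].

Driben and Malomed [3] extended these numerical findings to the doubly attractive cubic-quintic (CQ) nonlinearity. They found stability wherever the Vakhitov–Kolokolov (VK) criterion holds, and concluded that all solitons are unstable once the cubic term is removed.

Analytical results on supercritical lattice solitons mostly concern instability or existence. Narrow solitons are unstable [4], and so are positive states with widely separated humps [5]. He, Ikoma and Ji [6] recently constructed supercritical solitons of small prescribed norm in periodic potentials. For a pure power their solutions are of mountain-pass type, and their local minimizers require a subcritical term in the nonlinearity. Stable supercritical states are known under confinement [7] and in discrete equations [8]. They have been seen numerically in 3D cubic lattices [1].

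For lattice vortices, stability theory has been developed mainly for discrete equations at weak coupling [9]. There the four-peak vortex is degenerate at leading order and sensitive to couplings beyond nearest neighbours [10], so its stability in the continuum does not follow from the tight-binding model. In the continuum, the spectral stability of multipulses in periodic potentials has been analysed in one dimension [11]. We know of no earlier proof of a stable 2D lattice soliton under the purely quintic nonlinearity, or of stable continuum lattice vortices of arbitrary charge in these self-focusing models.

The model is

$$iu_t+\Delta u-Vu+f(|u|^2)u=0,\qquad f(\rho)=2\alpha\rho+\gamma\rho^2, \tag{1}$$

with $\mathbf r=(x,y)\in\mathbb R^2$, $\alpha,\gamma\ge0$ and $\alpha+\gamma>0$. Ref. [3] treats $\alpha=1$ and the purely quintic case $\alpha=0$, $\gamma=1$. The potential is bounded, periodic on a square lattice, and invariant under the eight symmetries of that lattice which fix the origin. The two examples of [3] are $V=-V_0[\cos(\pi x/D)+\cos(\pi y/D)]$ and the checkerboard with squares of side $D$ and potential step $V_0$.

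The scaling $u\mapsto \ell u(\ell\mathbf r,\ell^2t)$ preserves $\alpha$ and the norm $Q=\int|u|^2$, and replaces $\gamma$ by $\gamma/\ell^2$. After scaling, rotating and adding a constant to $V$, we may assume that $\inf V=0$ and that the period lattice is $\Gamma=\pi\mathbb Z^2$. For the cosine potential $\ell=2D/\pi$, and

$$V=\omega^2(\sin^2x+\sin^2y),\qquad \omega^2=8V_0D^2/\pi^2,\qquad s:=\omega-\tfrac12 . \tag{2}$$

Let $E_0$ be the bottom of the spectrum of $-\Delta+V$, and put $H=-\Delta+V-E_0$. Let $\phi>0$ be the periodic solution of $H\phi=0$. Norms of $\phi$ are always taken over the cell $\Omega=(-\pi/2,\pi/2)^2$, with $\|\phi\|_2=1$. We write $\langle u,v\rangle=\mathrm{Re}\int\bar uv$. Equation (1) is locally well posed in $H^1$ [12], and it conserves $Q$ and

$$E(u)=T(u)-\alpha\|u\|_4^4-\frac\gamma3\|u\|_6^6,\qquad T(u)=\langle Hu,u\rangle=\int\phi^2|\nabla(u/\phi)|^2 .$$

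Solitons are solutions $u=e^{i(k-E_0)t}U$ with $U\in H^1$, so that

$$(H+k)U=f(|U|^2)U. \tag{3}$$

Small perturbations obey $v_t=-i\mathcal Lv$, where

$$\mathcal Lv=\big(H+k-f(|U|^2)\big)v-2f'(|U|^2)\,U\,\mathrm{Re}(\bar Uv). \tag{4}$$

For real $U$, this operator acts on real parts as $L_+=H+k-6\alpha U^2-5\gamma U^4$ and on imaginary parts as $L_-=H+k-f(U^2)$. If $U>0$, then $L_-\ge0$. Testing this inequality on $\phi\chi$, with logarithmic cutoffs $\chi\to1$ and $\int|\nabla\chi|^2\to0$, shows that $k>0$.

A set of solitons is *orbitally stable* if solutions of (1) that start near it in $H^1$ exist globally and stay near it. A soliton is *linearly stable* if every solution of $v_t=-i\mathcal Lv$ satisfies

$$\mathrm{dist}_{H^1}\big(v(t),\mathbb R\,iU\big)\le C\,\mathrm{dist}_{H^1}\big(v(0),\mathbb R\,iU\big)\qquad(t\in\mathbb R). \tag{5}$$

Thus only the overall phase may drift. No symmetry is imposed on perturbations in either definition.

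Section II proves stabilization above an explicit depth (Theorem 1), instability in shallow lattices (Theorem 2), and the existence of nondegenerate stable solitons (Theorem 3). Section III builds stable vortices from these solitons (Theorem 4). No simulations are used.

## II. Fundamental solitons

In what follows, $I_0$ is the modified Bessel function.

**Theorem 1.** *Let $V$ be the cosine lattice (2) with $s\ge3$, which holds if $V_0D^2\ge16$. Suppose that*

$$\frac{53}{I_0(2s)-1}\le\kappa\le1,\qquad \kappa:=0.4\,\alpha Q+0.18\,s\gamma Q^2 . \tag{6}$$

*Then (1) has a nonempty orbitally stable set of solitons of norm $Q$. Each is positive up to a constant phase and locally minimizes $E$ at fixed norm.*

Since $I_0(6)>65$, condition (6) always defines an interval of norms. Take $V_0=2$ and $D=3$, the values for which [3] reports instability of all purely quintic solitons. Then $s=12/\pi-1/2$, the rescaled coefficient is $\gamma=\pi^2/36$, and (6) holds throughout

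$$1.7\le Q\le2.4 .$$

These numbers refer to the potential as defined in [3]. The lattice term in the variational equations printed there corresponds to a quarter of that amplitude.

We minimize the energy behind a barrier, as in [7]. The additional difficulty here is that a lattice does not confine, so the norm must also be large enough to prevent spreading by tunnelling.

**Lemma 1.** *Let $\mathcal B=\{v:\|v\|_2^2=Q,\ T(v)\le\Lambda Q\}$ with $\Lambda>0$. Assume that*

*(i) $E(v)\ge0$ whenever $\Lambda\|v\|_2^2\le T(v)\le\Lambda Q$;*

*(ii) $m:=\inf_{\mathcal B}E<0$.*

*Then $m$ is attained, and the set of minimizers is orbitally stable. Up to a constant phase, each minimizer is a positive solution $U$ of (3) with $L_+\ge0$ on $U^\perp$.*

*Proof.* If $\|v\|_2^2=\vartheta Q$ with $0<\vartheta\le1$, and $T(v)\le\Lambda Q$, then

$$E(v)\ge\vartheta^2m. \tag{7}$$

Indeed, either (i) applies, or $v/\sqrt\vartheta\in\mathcal B$ and $E(v)\ge\vartheta^2E(v/\sqrt\vartheta)$.

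A minimizing sequence $v_n$ is bounded in $H^1$, and by (ii) it does not tend to zero in both $L^4$ and $L^6$. By Lions' vanishing lemma, after lattice translations a subsequence converges weakly to some $v\neq0$. Write $\|v\|_2^2=\vartheta Q$. The norm, $T$ and $E$ split asymptotically between $v$ and $v_n-v$, by the Brezis–Lieb lemma. Since $T(v)>0$, (7) applies to both pieces for large $n$. It gives $m\ge[\vartheta^2+(1-\vartheta)^2]m$, so $\vartheta=1$. Hence $v_n\to v$ in $L^2$, then in $L^4$ and $L^6$, and finally in $H^1$.

The minimizers therefore form a set that is compact modulo $\Gamma$. By (i) they lie strictly inside $\{T<\Lambda Q\}$. This gives (3) and the condition on $L_+$. Since $|v|$ is also a minimizer, it is positive, and the phase of $v$ is constant.

Stability follows by the Cazenave–Lions argument [12]. Suppose that solutions starting ever closer to the minimizers reach a fixed small distance from them. Their values at those times, rescaled to norm $Q$, form a minimizing sequence in $\mathcal B$. This contradicts the compactness just proved. ∎

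**Lemma 2.** *For the lattice (2) with $s\ge3$,*

$$E_0\le2s+\tfrac12,\qquad\|\phi\|_4^4\ge s/8,\qquad\|\phi\|_6^6\ge s^2/38 .$$

*Moreover, there is $w\in H_0^1(\Omega)$ with $\|w\|_2=1$, $\|w\|_p\ge\|\phi\|_p$ for $p=4,6$, and*

$$T(w)\le\tau:=\frac{8s}{\pi\,[I_0(2s)-1]} .$$

*Proof.* We have $\phi=\varphi(x)\varphi(y)$ and $E_0=2e_0$, where $\varphi$ and $e_0$ are the periodic ground state and energy of $h=-\partial_x^2+\omega^2\sin^2x$. The trial function $e^{-sx^2/2}$ on $\mathbb R$ and the inequality $1-e^{-1/s}\le1/(s+\frac12)$ give

$$e_0\le\frac s2+\frac{\omega^2}2\big(1-e^{-1/s}\big)\le s+\frac14=\omega^2-s^2 .$$

Put $c=\cos x$ and $\Phi=\cosh(sc)$. Then $h\Phi=q\Phi$, where

$$q=(\omega^2-s^2)(1-c^2)+sc\tanh(sc).$$

The partial-fraction expansion of $\tanh$ shows that $q$ is concave in $c^2$. Also $q\ge e_0$ at $c=0$. Thus on $[0,\pi/2]$ the difference $q-e_0$ is first nonpositive and then nonnegative. The Wronskian $\varphi'\Phi-\varphi\Phi'$ vanishes at both ends and has derivative $(q-e_0)\varphi\Phi$, so it is nonpositive. Therefore $\varphi/\Phi$ is nonincreasing on $[0,\pi/2]$.

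We use the following comparison. Let $\rho_1,\rho_2$ be probability densities on an interval, with $\rho_2$ and $\rho_1/\rho_2$ nonincreasing. Then $\int g\rho_1\ge\int g\rho_2$ for every nonincreasing $g$. Taking $g=\rho_2^{\,j-1}$ and applying Hölder's inequality gives $\|\rho_1\|_j\ge\|\rho_2\|_j$.

On $(-\pi/2,\pi/2)$,

$$\int\Phi^2=\frac\pi2[I_0(2s)+1],\qquad\int\Phi^{2j}\ge2^{1-2j}\pi I_0(2js).$$

For $z\ge6$ one has $1\le\sqrt{2\pi z}\,e^{-z}I_0(z)\le1.024$ [13] and $\sqrt{2\pi z}\,e^{-z}<0.016$. Comparing the normalized densities $\varphi^2$ and $\Phi^2$, we obtain

$$\|\phi\|_{2j}^{2j}\ge\frac{(s/\pi)^{j-1}}{j\,(1.04)^{2j}} .$$

The cases $j=2,3$ give the stated bounds.

Let $\chi=\tanh(s\cos x)$, and let $w$ be the normalized product $(\varphi\chi)(x)(\varphi\chi)(y)$ on $\Omega$. The comparison gives $\|w\|_p\ge\|\phi\|_p$. Since $|\chi'/\chi|$ increases on $(0,\pi/2)$, it also gives

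$$T(w)=2\,\frac{\int_0^{\pi/2}\varphi^2\chi'^2}{\int_0^{\pi/2}\varphi^2\chi^2}\le2\,\frac{\int_0^{\pi/2}s^2\sin^2x\,\mathrm{sech}^2(sc)\,dx}{\int_0^{\pi/2}\sinh^2(sc)\,dx}\le\frac{2s}{\frac\pi4[I_0(2s)-1]}.\qquad∎$$

*Proof of Theorem 1.* We need two inequalities in the plane [14]:

$$\|v\|_4^4\le\frac{16}{27\pi}\|v\|_2^2\|\nabla v\|_2^2,\qquad \pi\|v\|_6^6\le\|v\|_4^4\|\nabla v\|_2^2 .$$

The second is due to Del Pino and Dolbeault. The first follows from Beckner's bound $\|v\|_4^4\le\frac{16}{27}\|\hat v\|_{4/3}^4$ and Hölder's bound $\|\hat v\|_{4/3}^4\le(\|\nabla v\|_2^2+\mu\|v\|_2^2)^2/(4\pi\mu)$, optimized over $\mu>0$.

Take $\Lambda=2s+\frac12\le13s/6$. Under the hypothesis of Lemma 1(i), we have $\|v\|_2^2\le Q$ and $\|\nabla v\|_2^2\le T(v)+E_0\|v\|_2^2\le2T(v)$. Hence

$$E(v)\ge\Big(1-\frac{32}{27\pi}\alpha Q-\frac{64}{81\pi^2}\Lambda\gamma Q^2\Big)T(v)\ge(1-\kappa)T(v)\ge0 .$$

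Since $\tau<\Lambda$, we have $\sqrt Q\,w\in\mathcal B$. Lemma 2 and (6) give

$$\frac{E(\sqrt Q\,w)}Q\le\tau-\frac{\alpha Qs}8-\frac{\gamma Q^2s^2}{114}\le\tau-\frac{s\kappa}{20.52}<0,$$

because $53/20.52>8/\pi$. Lemma 1 now applies. ∎

The next result shows that a condition on the depth cannot be dropped. It holds uniformly in $k$, from the band edge to infinity.

**Theorem 2.** *There is $\epsilon_0>0$ such that, if $\alpha=0$ and $\|V\|_\infty<\epsilon_0$, every positive soliton of (1) is orbitally unstable. In particular, this holds for both model lattices when $V_0D^2$ is small enough.*

*Proof.* Scale $\gamma$ to $1$. By [5, Theorem 1.7], a positive soliton with $k>0$ is orbitally unstable if $L_+$ has a negative direction in $U^\perp$. Suppose then that $\|V_n\|_\infty\to0$ and that positive solitons $U_n$ have no such direction.

Normalize the periodic ground states $\phi_n$ to have mean $1$, so that $\phi_n\to1$ uniformly. Let $U_n/\phi_n$ attain its maximum $a_n$ at $\mathbf r_n$, and write $U_n=a_n\phi_n\,v_n\big(a_n^2(\mathbf r-\mathbf r_n)\big)$. Then

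$$-\nabla\cdot(p_n\nabla v_n)+\mu_np_nv_n=p_n^3v_n^5,\qquad0<v_n\le v_n(0)=1,$$

where $\mu_n=k_n/a_n^4$ and $p_n$ is the rescaled $\phi_n^2$. We have $p_n\to1$ uniformly, however fast $p_n$ oscillates. Testing the equation with $v_n$ gives $\mu_n\le\max p_n^2$. By local energy and De Giorgi estimates, a subsequence converges locally uniformly to a solution of

$$-\Delta v+\mu v=v^5,\qquad 0<v\le v(0)=1 .$$

Here $\mu>0$, since positive superharmonic functions in the plane are constant.

We claim that $\mathfrak q(z)=\int|\nabla z|^2+(\mu-5v^4)z^2$ is negative for some $z\in C_c^\infty$ with $\int zv=0$.

If $\int v^6<\infty$, then $v$ tends to zero and hence decays exponentially. The function $z=v+\mathbf r\cdot\nabla v$ is orthogonal to $v$ and satisfies $(-\Delta+\mu-5v^4)z=-2\mu v-2v^5$. Thus $\mathfrak q(z)=-\frac43\int v^6<0$, and the claim follows by approximation.

If $\int v^6=\infty$, we use the identity $\mathfrak q(\chi v)=\int v^2|\nabla\chi|^2-4\int v^6\chi^2$. Cutoffs to arbitrarily wide annuli can be chosen with $\int|\nabla\chi|^2$ bounded. This yields two negative directions with disjoint supports, and a combination of them is orthogonal to $v$.

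Finally, correct $z$ by $o(1)$ times a fixed test function so that $\int p_nv_nz_n=0$. The rescaled form of $L_+$ is $\int p_n|\nabla z_n|^2+(\mu_np_n-5p_n^3v_n^4)z_n^2$. It tends to $\mathfrak q(z)<0$, a contradiction. ∎

The vortex construction needs more information about its building block. Call a soliton $U$ *regular* if:

- it is positive and invariant under the eight lattice symmetries;
- $L_+$ has exactly one negative eigenvalue and no kernel;
- it obeys the strict VK criterion, $Q'(k)=2\langle Z,U\rangle>0$, where $Z=\partial_kU=-L_+^{-1}U$.

For a regular soliton, $L_+$ is coercive on $U^\perp$, and the single orbit $\{e^{i\theta}U\}$ is orbitally stable [15].

**Theorem 3.** *Regular solitons exist in each of the following cases:*

*(a) the cosine lattice with $V_0D^2\ge70$, for all $\alpha,\gamma$;*

*(b) the checkerboard with $V_0D^2$ above an absolute constant, for all $\alpha,\gamma$;*

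*(c) the cosine lattice of any depth $V_0>0$, for $\alpha=1$ and $0\le\gamma<\gamma_0(V_0,D)$, where $\gamma_0>0$.*

Parts (a) and (b) follow from a criterion involving only the linear problem. For $n\in\Gamma$, let $\Omega_n=\Omega+n$ and $T_n(v)=\int_{\Omega_n}\phi^2|\nabla(v/\phi)|^2$. By mirror symmetry $\phi$ satisfies Neumann conditions on $\partial\Omega$, so $T_n(v)=\int_{\Omega_n}|\nabla v|^2+(V-E_0)|v|^2$.

**Lemma 3.** *Suppose that, for some $G>0$ and for $p=4,6$,*

$$\|z\|_{L^p(\Omega)}\le\|\phi\|_p\sqrt{T_0(z)/G}\quad\text{whenever }z\in H^1(\Omega),\ \int_\Omega z\phi=0. \tag{8}$$

*Suppose also that some $w\in H^1(\mathbb R^2)$ has $\|w\|_2=1$, $\|w\|_p^p\ge0.99\|\phi\|_p^p$ for $p=4,6$, and $T(w)\le G/4000$. Then regular solitons exist for all $\alpha,\gamma$.*

*Proof.* Put $a=\alpha Q\|\phi\|_4^4$, $b=\frac\gamma3Q^2\|\phi\|_6^6$ and $\nu=a+b$. Choose $Q$ in the interval where $G/700\le\nu\le G/600$. Define

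$$y_n(v)=\Big|\int_{\Omega_n}v\phi\Big|+\sqrt{T_n(v)/G}.$$

By (8) and the triangle inequality,

$$\|v\|_{L^p(\Omega_n)}\le\|\phi\|_p\,y_n(v),\qquad\Big(\sum_n y_n(v)^2\Big)^{1/2}\le\|v\|_2+\sqrt{T(v)/G}. \tag{9}$$

*Existence.* Take $\Lambda=G/400$. If $T(v)=\vartheta\Lambda Q$ and $\|v\|_2^2\le\vartheta Q$ with $\vartheta\le1$, then (9) gives $E(v)/Q\ge\vartheta\Lambda-(1.05)^6\vartheta^2\nu\ge0$. Also $E(\sqrt Q\,w)/Q\le G/4000-0.99\nu<-0.8\nu$. Lemma 1 provides a positive minimizer $U$ with $E(U)<-0.8\nu Q$. Multiplying (3) by $U$ gives $kQ\ge-2E(U)$, so $k\ge1.6\nu$.

*Localization.* Let $y_n=y_n(U/\sqrt Q)$, and translate $U$ so that $y_0$ is the largest of these numbers. By (9),

$$\sum y_n^2\le1.1025,\qquad a\sum y_n^4+b\sum y_n^6\ge0.8\nu .$$

Suppose that $y_n^2\ge\frac14$ for some $n\ne0$. Then all the $y_j$ are below $1$, and

$$\sum y_j^6\le\sum y_j^4\le0.25^2+0.8525^2<0.8,$$

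which is impossible. So $y_n^2<\frac14$ for every $n\neq0$.

*Nondegeneracy.* Let $W=6\alpha U^2+5\gamma U^4$. Hölder's inequality and (9) give

$$\int_{\Omega_n}Wz^2\le(6ay_n^2+15by_n^4)\,y_n(z)^2 .$$

For $n\ne0$, the Cauchy–Schwarz inequality bounds the right side by

$$1.5\,\nu\Big(\frac1k+\frac1G\Big)\Big(T_n(z)+k\int_{\Omega_n}z^2\Big),$$

and $1.5\nu(1/k+1/G)\le0.94$. For $n=0$ and $\int_\Omega z\phi=0$, it is at most $19\nu T_0(z)/G\le0.04\,T_0(z)$. Summing over cells,

$$\int Wz^2\le0.94\,\langle(H+k)z,z\rangle\qquad\text{if }\int_\Omega z\phi=0. \tag{10}$$

So $L_+$ is coercive on a hyperplane. Since $\langle L_+U,U\rangle<0$, it has exactly one negative eigenvalue and no kernel.

*Symmetry.* Let $\sigma$ be one of the eight symmetries and put $z=U-U\circ\sigma$, so that $\int_\Omega z\phi=0$. Subtract the equations for $U$ and $U\circ\sigma$. The convexity of $t\mapsto6\alpha t^2+5\gamma t^4$ gives

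$$\langle(H+k)z,z\rangle\le\tfrac12\int(W+W\circ\sigma)z^2 .$$

Estimate (10) holds for $W\circ\sigma$ as well, so $z=0$.

*The VK criterion.* We have $\langle L_+Z,Z\rangle=-Q'(k)/2$, and $Z$ is $L_+$-orthogonal to $U^\perp$. If $Q'(k)<0$, then $L_+$ would be nonnegative on $\mathbb RZ\oplus U^\perp$, which is the whole space. Hence $Q'(k)\ge0$. The real solutions of (3) with invertible $L_+$ lie on countably many smooth arcs parametrized by $k$. By Sard's theorem, $Q'(k)\ne0$ at all such solutions of norm $Q$, for almost every $Q$. For these norms $U$ is regular. ∎

*Proof of Theorem 3.* (a) Here $\omega\ge7.5$ and $s\ge7$. Let $e_1$ be the second Neumann eigenvalue of $h$ on $(-\pi/2,\pi/2)$. Its eigenfunction is odd, and positive for $x>0$. With $s_1=\omega-\frac32$, the function $\Phi_1=\sin x\,\cosh(s_1c)$ obeys the same boundary conditions, and

$$h\Phi_1/\Phi_1=1+(\omega^2-s_1^2)(1-c^2)+3s_1c\tanh(s_1c).$$

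This expression is concave in $c^2$ and is at least $3\omega-3.6$ at $c=0$ and $c=1$. Pairing with the eigenfunction gives $e_1\ge3\omega-3.6$, so $e_1-e_0\ge1.5\,\omega$. For $z$ as in (8), it follows that on $\Omega$

$$\|z\|_2^2\le\frac{T_0(z)}{1.5\,\omega}\le\frac{T_0(z)}{11.25},\qquad\|\nabla z\|_2^2\le T_0(z)+2\omega\|z\|_2^2\le\tfrac73T_0(z).$$

Bound $|z|^j$ by its mean plus its variation along each coordinate line, multiply the two bounds, and integrate. This gives

$$\|z\|_{2j}^{2j}\le\|z\|_{2j-2}^{2j-2}\Big(\frac{\|z\|_2}\pi+\frac j{\sqrt2}\|\nabla z\|_2\Big)^2 .$$

Hence $\|z\|_4^4\le0.46\,T_0(z)^2$ and $\|z\|_6^6\le5.2\,T_0(z)^3$. Lemma 2 gives $\|\phi\|_4^4\ge7/8$ and $\|\phi\|_6^6\ge49/38$, so (8) holds with $G=0.6$. Finally, $\tau$ decreases with $s$, and at $s=7$ it is below $1.4\times10^{-4}<G/4000$. Lemma 3 applies.

(b) Put the origin at the centre of a well $B$, which is a square inscribed in $\Omega$. As the depth tends to infinity, the forms $\int_\Omega|\nabla z|^2+V|z|^2$ increase to the Dirichlet form of $B$. By the compactness of $H^1(\Omega)\subset L^p(\Omega)$, their eigenvalues converge, and $\phi$ converges in $L^p$ to the Dirichlet ground state $w$ of $B$. Thus $E_0$ stays bounded, and the gap above it in the cell stays bounded away from zero. The Sobolev inequality then gives (8) with a fixed $G>0$. Since $T(w)\to0$, Lemma 3 applies.

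(c) This is the narrow-soliton calculation familiar from [4]. First let $\gamma=0$. Put $k=E_0+\eta^{-2}$ and $U=\eta^{-1}v(\mathbf r/\eta)$, so that

$$-\Delta v+v+V_\eta v=2v^3,\qquad V_\eta(\mathbf r)=\eta^2V(\eta\mathbf r).$$

At $\eta=0$ the Townes soliton $R$ solves this equation. Its operator $L_+$ has one negative eigenvalue and kernel spanned by $R_x,R_y$ [16]. The implicit function theorem in the symmetric class gives a solution $v=R+O(\eta^4)$ in $H^2$, with uniform exponential decay. It is positive because the lowest eigenvalue of $L_-$ remains the only one near zero.

Differentiating the equation gives $L_+v_x=-(\partial_xV_\eta)v=O(\eta^4)$, and

$$\langle L_+v_x,v_x\rangle=\tfrac12\int(\partial_x^2V_\eta)v^2=\omega^2\eta^4\big(\|R\|_2^2+o(1)\big).$$

The small double eigenvalue of $L_+$ differs from the Rayleigh quotient of $v_x$ by $O(\eta^8)$, so it is positive.

Next, $v_1=v+\mathbf r\cdot\nabla v$ is orthogonal to $v$ and satisfies $L_+v_1=-2v-\varrho$, where

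$$\varrho=(2V_\eta+\mathbf r\cdot\nabla V_\eta)v=4\omega^2\eta^4\big(|\mathbf r|^2R+o(1)\big).$$

Since $L_+^{-1}$ is uniformly bounded in the symmetric class,

$$\langle L_+^{-1}v,v\rangle=\tfrac14\langle\varrho,v_1\rangle+O(\eta^8)=-\omega^2\eta^4\Big(\int|\mathbf r|^2R^2+o(1)\Big)<0 .$$

So $U$ is regular for small $\eta$. With $\eta$ fixed, regularity persists for small $\gamma>0$ by the implicit function theorem. ∎

## III. Vortex solitons

We place copies of a regular soliton at the points $\mathbf r_j=\pi d\,P_j$, $j\in\mathbb Z/M\mathbb Z$. Here $d$ is a large integer, and the $P_j$ run counterclockwise around one of the following polygons.

| Charge | $M$ | Points $P_j$ |
|---|---|---|
| $S=1$, straight | $4$ | $(0,0),(1,0),(1,1),(0,1)$ |
| $S=1$, oblique | $4$ | $(1,0),(0,1),(-1,0),(0,-1)$ |
| $S=2$ | $6$ | $(0,0),(2,1),(1,3),(-1,4),(-3,3),(-2,1)$ |
| $S\ge3$ | $2S+2$ | integer points on the boundary of $[0,S-1]\times[0,2]$ |

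**Theorem 4.** *Let $U$ be a regular soliton in any potential of the class introduced in Section I. For each polygon above and all sufficiently large $d$, equation (3) has a solution with the same $k$ of the form*

$$\Psi=\sum_{j=0}^{M-1}e^{2\pi iSj/M}\,U(\cdot-\mathbf r_j)+o(1)\quad\text{in }H^2\quad(d\to\infty).$$

*It has no zeros on the polygon through the $\mathbf r_j$, its phase circulation along that polygon is $2\pi S$, and it is linearly stable in the sense of (5).*

Complex conjugation gives the negative charges. By Theorem 3, the conclusion holds for the purely quintic equation in the cosine lattice with $V_0=10$ and $D=3$, for example. It also holds for the cubic model of [1] in a cosine lattice of any depth.

The proof needs the decay rate of $U$, which depends on direction. The next lemma is a rough form of the Green function asymptotics in [17]. We prove it directly so as to cover discontinuous potentials.

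**Lemma 4.** *There is a norm $N$ on $\mathbb R^2$, invariant under the eight symmetries, such that*

$$e^{-N(\mathbf r)-o(|\mathbf r|)}\le U(\mathbf r)\le Ce^{-N(\mathbf r)}\quad(|\mathbf r|\to\infty),\qquad N(1,0)<N(1,1)<2N(1,0).$$

*Proof.* Let $\mathcal G=(H+k)^{-1}\mathbf 1_\Omega$. It is positive, symmetric and exponentially decaying. Harnack's inequality and the maximum principle for $H+k$ give $\mathcal G(\mathbf r)\ge c\,\mathcal G(n)\mathcal G(\mathbf r-n)$ for $n\in\Gamma$, with a constant $c>0$. So $-\log(c\,\mathcal G)$ is subadditive on $\Gamma$. By Fekete's lemma, $N(n)=-\lim_j j^{-1}\log\mathcal G(jn)$ exists and extends to a norm, and $\mathcal G$ obeys both stated bounds.

Since $U=(H+k)^{-1}[f(U^2)U]$, we have $U\ge c\,\mathcal G$. Also $U\le Ce^{-\vartheta N}$ for some $\vartheta>0$. It follows that

$$U(\mathbf r)\le C\sum_{n\in\Gamma}e^{-3\vartheta N(n)}\mathcal G(\mathbf r-n)\le C'e^{-\min(2\vartheta,1)N(\mathbf r)} .$$

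Finitely many iterations give the upper bound.

For $\beta\in\mathbb R^2$, the Krein–Rutman theorem provides a positive solution of $(H+k)\psi_\beta=\lambda(\beta)\psi_\beta$ with $e^{\beta\cdot\mathbf r}\psi_\beta$ periodic. The eigenvalue $\lambda(\beta)=\lambda(-\beta)$ is algebraically simple, hence real analytic in $\beta$. Let $K$ be the dual unit ball of $N$.

If $\lambda(\beta)\ge0$, the maximum principle gives $\mathcal G\le C\psi_\beta$, so $\beta\in K$. If $\beta$ is interior to $K$, the series $\psi=\sum_ne^{-\beta\cdot n}\mathcal G(\cdot-n)$ converges, and $(H+k)\psi>0$. Pairing this with $\psi_{-\beta}$ over $\Omega$ gives $\lambda(\beta)>0$. Thus $\lambda$ vanishes on $\partial K$ and is negative outside $K$. By analyticity, $\partial K$ contains no segment.

Symmetry and convexity give $N(1,0)\le N(1,1)\le2N(1,0)$. Equality on either side would make $N$ a multiple of the $\ell^\infty$ or $\ell^1$ norm. Then $K$ would be a square, which has just been excluded. ∎

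*Proof of Theorem 4.* We reduce the problem to the phases of the peaks, as in the effective-Hamiltonian theory of multibreathers [18] and in [9]. We then show that a nondegenerate *maximum* of the reduced action is stable. All $o(1)$ terms refer to $d\to\infty$.

*Step 1: couplings.* All sides of a given polygon have the same $N$-length, and nonadjacent points are strictly farther apart. For the squares and rectangles this follows from Lemma 4, since $N$ is nondecreasing in $|x|$ and $|y|$. In the hexagon, each diagonal dominates $(3,1)$ or $(4,0)$ coordinatewise, up to symmetry. The identities

$$(2,1)=\tfrac58(3,1)+\tfrac18(1,3)=\tfrac12(4,0)+\tfrac14(0,4)$$

then show that a side is at most $3/4$ of any diagonal. In both squares, Lemma 4 also shows that a diagonal is strictly shorter than two sides.

Put $U_j=U(\cdot-\mathbf r_j)$, $\varepsilon=e^{-N(\mathbf r_1-\mathbf r_0)}$, and

$$J_{jm}=\langle(H+k)U_j,U_m\rangle=\int f(U_j^2)U_jU_m=e^{-N(\mathbf r_j-\mathbf r_m)+o(d)} .$$

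By symmetry, all adjacent pairs have the same coupling $J=\varepsilon^{1+o(1)}$. The other couplings are $o(J)$. In the squares, the diagonal coupling $J'$ satisfies $d^2\varepsilon^2=o(J')$.

*Step 2: reduction.* Solutions of (3) are the critical points of $\mathcal F=\frac12(E+kQ)$, whose Hessian is $\mathcal L$. For phases $\theta=(\theta_j)$, set

$$u_j=e^{i\theta_j}U_j,\qquad z_j=e^{i\theta_j}Z(\cdot-\mathbf r_j),\qquad u_\theta=\sum_j u_j,$$

and define the real subspaces $X_\theta=\{iz_j\}_j^\perp$ and $Y_\theta=\{u_j,iz_j\}_j^\perp$ of $H^1$.

For one soliton, $L_+$ is coercive on $U^\perp$. Also $L_-$ is coercive on $Z^\perp$, because $\langle Z,U\rangle\neq0$. Localize with a quadratic partition of unity that separates the peaks and has gradients $O(1/d)$. For the Hessian at any point within $o(1)$ of $u_\theta$, this yields

$$\langle\mathcal Lv,v\rangle\ge c\|v\|_{H^1}^2\ \ (v\in Y_\theta),\qquad\mathcal L(iu_j)=o(1),\qquad\mathcal Lz_j=-u_j+o(1), \tag{11}$$

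with errors in $H^{-1}$.

The space $X_\theta$ is the sum of $Y_\theta$ and $M$ directions $z_j+o(1)$. On these directions the form is $-\frac12Q'(k)\,\mathrm{Id}+o(1)$, and the cross terms with $Y_\theta$ are $o(1)$. So the restriction of $\mathcal L$ to $X_\theta$ is uniformly invertible and has exactly $M$ negative directions.

For $j\ne m$, Lemma 4 gives $U_jU_m\le C\varepsilon$ and $\|U_jU_m\|_2\le Cd\varepsilon$. Hence $\mathcal F'(u_\theta)$ and its $\theta$-derivatives are $O(\varepsilon)$ in $L^2$. The implicit function theorem gives a unique small $r_\theta\in X_\theta$ such that $\mathcal F'(u_\theta+r_\theta)$ annihilates $X_\theta$. Both $r_\theta$ and its first two $\theta$-derivatives are $O(\varepsilon)$ in $H^1$.

The reduced action $\Sigma(\theta)=\mathcal F(u_\theta+r_\theta)$ therefore equals $\mathcal F(u_\theta)+O(\varepsilon^2)$ in $C^2$. Expand the polynomial $\mathcal F(u_\theta)$. For each pair of peaks, the quadratic part contributes $J_{jm}\cos(\theta_j-\theta_m)$. The nonlinear terms in which all factors but one belong to the same peak contribute $-2J_{jm}\cos(\theta_j-\theta_m)$. Every other mixed term contains two products of distinct peaks. Thus

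$$\Sigma(\theta)=\text{const}-\sum_{j<m}J_{jm}\cos(\theta_j-\theta_m)+O(d^2\varepsilon^2)\quad\text{in }C^2. \tag{12}$$

The vectors $t_j=\partial_{\theta_j}(u_\theta+r_\theta)=iu_j+O(\varepsilon)$ span a complement of $X_\theta$. Each critical point of $\Sigma$ therefore gives a solution $\Psi=u_\theta+r_\theta$ of (3). Elliptic regularity then gives $\|r_\theta\|_{H^2}=O(\varepsilon)$. At such a point, differentiating the equation for $r_\theta$ shows that

$$\langle\mathcal Lt_j,v\rangle=0\ \ (v\in X_\theta),\qquad\langle\mathcal Lt_j,t_m\rangle=\partial_j\partial_m\Sigma . \tag{13}$$

A common shift of all phases leaves $\Sigma$ unchanged, and $\sum_j t_j=i\Psi$.

*Step 3: existence and charge.* Let $\delta=2\pi S/M$ and $\theta^*_j=j\delta$.

For $S\ge2$ we have $\pi/2<\delta<\pi$. By (12), $(\Sigma-\text{const})/J$ converges in $C^2$ to $-\sum_j\cos(\theta_{j+1}-\theta_j)$. This limit has a critical point at $\theta^*$, with Hessian $\cos\delta\sum_j(\xi_{j+1}-\xi_j)^2$. So $\Sigma$ has a critical point $\theta^*+o(1)$ at which

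$$\Sigma''\text{ is negative definite modulo }(1,\dots,1). \tag{14}$$

For $S=1$, the quarter turn about the centre of the square is a symmetry of $V$, so $\Sigma$ is invariant under cyclic permutations of the phases. At $\theta^*$ its four partial derivatives are equal and sum to zero. Hence $\theta^*$ is a critical point.

To compute the charge, take a point on the side $[\mathbf r_j,\mathbf r_{j+1}]$. In the norm $N$, it is strictly closer to the nearer endpoint than to any third peak. Away from the midpoint this follows from the triangle inequality. At the midpoint, apply the triangle inequality with an endpoint not adjacent to that peak. By compactness and scaling, the margin is at least a constant times $d$.

On this side, $U_j+U_{j+1}\ge\varepsilon^{1/2+o(1)}$, while $\|r_\theta\|_\infty=O(\varepsilon)$. Therefore

$$\Psi=e^{i\theta_j}U_j+e^{i\theta_{j+1}}U_{j+1}+o(U_j+U_{j+1}).$$

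Since $0<\delta<\pi$, $\Psi$ has no zero there, and its phase increases by $\delta+o(1)$. The total circulation is thus $2\pi S$.

*Step 4: the four-peak vortices also satisfy (14).* Here $\Sigma''$ is a symmetric circulant matrix. The adjacent couplings in (12) contribute nothing to it, because $\cos(\pi/2)=0$. Its eigenvalue on $(1,0,-1,0)$ and $(0,1,0,-1)$ is $-2J'+O(d^2\varepsilon^2)$, which is negative by Step 1.

Expansion (12) does not determine the sign of the eigenvalue on $(1,-1,1,-1)$, so we use an exact identity instead. The real operator $H+k-f(|\Psi|^2)$ annihilates $\bar\Psi$ as well as $\Psi$. Hence (4) gives

$$\langle\mathcal L(i\bar\Psi),i\bar\Psi\rangle=-2\int f'(|\Psi|^2)\,(\mathrm{Im}\,\Psi^2)^2<0. \tag{15}$$

The inequality is strict because the phase of $\Psi$ winds.

Let $\sigma_1$ and $\sigma_2$ be the reflections in the diagonals $\mathbf r_0\mathbf r_2$ and $\mathbf r_1\mathbf r_3$. Define

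$$\mathcal R_1v=\overline{v\circ\sigma_1},\qquad\mathcal R_2v=-\overline{v\circ\sigma_2}.$$

These isometries preserve $\mathcal F$, $u_{\theta^*}$ and $X_{\theta^*}$. By uniqueness of $r_\theta$, they fix $\Psi$. On the vectors $\sum\xi_jt_j$, they act as minus the exchanges $\xi_1\leftrightarrow\xi_3$ and $\xi_0\leftrightarrow\xi_2$, respectively.

Write $i\bar\Psi=\sum\xi_jt_j+v$ with $v\in X_{\theta^*}$. The function $i\bar\Psi$ is odd under both $\mathcal R_1$ and $\mathcal R_2$, so both components are odd too. Thus $\xi_0=\xi_2$ and $\xi_1=\xi_3$. Each $u_j$ is fixed by $\mathcal R_1$ or $\mathcal R_2$, so $v\perp u_j$ and $v\in Y_{\theta^*}$.

By (11), $\langle\mathcal Lv,v\rangle\ge0$. Then (13) and (15) force $\Sigma''(\xi,\xi)<0$. Since $\xi$ is a combination of $(1,1,1,1)$ and $(1,-1,1,-1)$, the remaining eigenvalue is negative.

*Step 5: stability.* By Step 2, (13) and (14), the Hessian $\mathcal L$ at $\Psi$ has exactly $2M-1$ negative directions, and its kernel is $\mathbb R\,i\Psi$. We show that these directions fill an invariant subspace of $A=-i\mathcal L:H^1\to H^{-1}$.

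Let $\mathcal X_0=\mathrm{span}\{iu_j,z_j\}_j$. Since $Q'(k)\ne0$, the symplectic form $\langle i\cdot,\cdot\rangle$ is uniformly nondegenerate on $\mathcal X_0$. Its symplectic complement is $Y_\theta$. Write $A$ in blocks for the splitting $\mathcal X_0\oplus Y_\theta$, extended to $H^{-1}$. By (11) and the symmetry of $\mathcal L$,

$$A_{11}=\mathcal N+o(1),\qquad A_{12}=o(1),\qquad A_{21}=o(1),$$

where $\mathcal Nz_j=iu_j$ and $\mathcal N(iu_j)=0$. By (11) and the Lax–Milgram lemma, $A_{22}^{-1}$ is uniformly bounded.

The graph of a linear map $B:\mathcal X_0\to Y_\theta$ is $A$-invariant precisely when

$$A_{22}B-B\mathcal N=-A_{21}+B(A_{11}-\mathcal N)+BA_{12}B .$$

Since $\mathcal N^2=0$, the operator on the left has the uniformly bounded inverse $F\mapsto A_{22}^{-1}F+A_{22}^{-2}F\mathcal N$. The contraction principle gives a solution $B=o(1)$.

Let $\mathcal X$ be its graph, and let $\mathcal Y$ be the symplectic complement of $\mathcal X$. Then $H^1=\mathcal X\oplus\mathcal Y$. Both subspaces are invariant under the linearized flow, which is symplectic. They are also $\mathcal L$-orthogonal, because $\mathcal L=iA$.

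The space $\mathcal Y$ is $o(1)$-close to $Y_\theta$, so $\mathcal L$ is coercive on it. Consequently the restriction of $\mathcal L$ to $\mathcal X$ has $2M-1$ negative directions and kernel $\mathbb R\,i\Psi$. As $\dim\mathcal X=2M$, this restriction is negative semidefinite. Therefore

$$\langle\mathcal Lv_{\mathcal Y},v_{\mathcal Y}\rangle-\langle\mathcal Lv_{\mathcal X},v_{\mathcal X}\rangle$$

is equivalent to $\mathrm{dist}_{H^1}(v,\mathbb R\,i\Psi)^2$, with constants depending on $d$. The linearized flow conserves each of its two terms, which proves (5). ∎

## IV. Conclusion

A lattice can arrest supercritical collapse in two dimensions without any cubic nonlinearity. For the purely quintic equation in the cosine lattice, an orbitally stable set of solitons exists when $V_0D^2\ge16$, whereas every positive soliton is unstable when $V_0D^2$ is small. At any depth, a regular soliton generates linearly stable vortices of all charges, including both four-peak species. Regular solitons exist for every attractive CQ nonlinearity in the cosine lattice with $V_0D^2\ge70$ and in deep checkerboards.

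The constants $16$ and $70$ are sufficient values, and the exact thresholds remain unknown. Theorem 1 concerns a set of minimizers, while stability of a single orbit is proved in the cases of Theorem 3. The vortices have widely separated peaks, and the theorem does not cover closely packed vortices, supervortices or quadrupole vortices. Their stability is linear: they have negative-energy modes, which may cause a slow nonlinear instability through radiation [19].
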